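\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[Extremally disconnected retracts of $\N^*$]{Extremally disconnected retracts of $\N^*$ that are not retracts of $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in {\sf ZFC} that $\N^*=\beta\N\setminus\N$ has an extremally disconnected continuous image, in fact a retract, which is not separable. Equivalently, some complete Boolean algebra embeds into $\wp(\N)/\Fin$ but not into $\wp(\N)$. So the theorem of Dow and Hart that consistently the measure algebra does not embed into $\wp(\N)/\Fin$ cannot be extended to all complete algebras which are not $\sigma$-centered. Our algebra carries a strictly positive measure, and it yields an injective subspace of $\ell_\infty/c_0$ which does not embed isomorphically into $\ell_\infty$. We also show that under the continuum hypothesis a separable retract of $\N^*$ need not be a retract of $\beta\N$, which gives a consistent negative answer to a question of Hart and van Mill.
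\end{abstract}

\maketitle

\section{Introduction}

Let $\beta\N$ be the \v{C}ech-Stone compactification of the integers and let $\N^*=\beta\N\setminus\N$. These are the Stone spaces of the Boolean algebras $\wp(\N)$ and $\wp(\N)/\Fin$. The Stone spaces of complete Boolean algebras are the extremally disconnected compact spaces. Here we investigate which of them are continuous images of $\N^*$, that is, which complete Boolean algebras embed\footnote{Homomorphisms and embeddings of Boolean algebras are required to preserve only the finitary operations.} into $\wp(\N)/\Fin$. By Sikorski's extension theorem, every such image is homeomorphic to a retract of $\N^*$.

All separable compact spaces are continuous images of $\beta\N$, and hence of $\N^*$. In other words, all $\sigma$-centered algebras embed into $\wp(\N)/\Fin$. Under the continuum hypothesis {\sf CH} so does every Boolean algebra of cardinality at most $2^\omega$, by Parovi\v{c}enko's theorem \cite{parovicenko}. In contrast, Dow and Hart proved in \cite{dow-hart} that under the Open Coloring Axiom {\sf OCA} the Lebesgue measure algebra does not embed. This leads to the following problem.\footnote{We recall this problem from the literature around Farah's memoir \cite{farah} and associate it with M.~Bell, but we have not verified the attribution.}

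\medskip
\emph{Is it consistent, for instance with forcing axioms, that every extremally disconnected continuous image of $\N^*$ is separable?}
\medskip

A positive answer would follow from the Strong Extension Principle considered in \cite[\S 4.11]{farah} (see Section 5 below). That principle fails, because of Dow's nontrivial copy of $\N^*$ (\cite{dow}, see also \cite[\S 7]{corona}). However, the range of Dow's map is homeomorphic to $\N^*$, so it is not extremally disconnected. Our first theorem solves the problem in the negative.

\begin{theorem}\label{main}
There is, in {\sf ZFC}, an extremally disconnected retract $K$ of $\N^*$ such that
\begin{itemize}
\item every countable subset of $K$ is nowhere dense in $K$,
\item $K$ carries a strictly positive Radon measure, and so satisfies the c.c.c.,
\item the Banach space $C(K)$ does not embed isomorphically into $\ell_\infty$.
\end{itemize}
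In particular, $\wp(\N)/\Fin$ contains a complete Boolean algebra which is not $\sigma$-centered.
\end{theorem}

\begin{proof}
This is Theorem \ref{algebra} together with Corollaries \ref{space} and \ref{banach}.
\end{proof}

The space $K$ is not a retract of $\beta\N$, since it is not separable. In the comments on Question 23 of \cite{hart-vanmill}, Hart and van Mill ask whether every \emph{separable} retract of $\N^*$ is a retract of $\beta\N$. By a different and simpler argument we show that this is not provable.

\begin{theorem}\label{main-ch}
Under {\sf CH} there is a separable retract of $\N^*$ which is not a retract of $\beta\N$.
\end{theorem}

\begin{proof}
This follows from Theorem \ref{ch} and Lemma \ref{duality}.
\end{proof}

We do not know whether {\sf CH} can be removed from Theorem \ref{main-ch}. Closed separable subsets of $\beta\N$ which are not retracts of $\beta\N$ were found by Shapiro and by Simon (see \cite{simon}, \cite{hart-vanmill}). The new feature here is the retraction from $\N^*$.

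Theorem \ref{main} should be compared with earlier constructions of nonseparable c.c.c.\ images of $\N^*$. The first one in {\sf ZFC} is due to Bell \cite{bell}. Examples with a strictly positive measure were obtained by Drygier and Plebanek \cite{drygier-plebanek} under an additional hypothesis, and by Borodulin-Nadzieja and \.Zuchowski \cite{bn-z} in {\sf ZFC}. One cannot simply pass to the completions of the corresponding algebras, because homomorphisms into $\wp(\N)/\Fin$ need not extend to larger domains.

We do not extend an embedding. Instead, our algebra consists of the fixed points of an endomorphism of $\wp(\N)/\Fin$ which factors through a measure algebra, and its completeness follows from Tarski's fixed point theorem. The endomorphism is built from known ingredients. The use of an Aronszajn tree of ultrafilters to define a homomorphism into $\wp(\N)/\Fin$ is the idea of Dow \cite{dow}. Dow and van Mill \cite{dow-vanmill} refined that construction to obtain a copy of $\N^*$ which is a weak $P$-set, and our Lemmas \ref{ultrafilters} and \ref{small} are an analogue of this refinement for measures, in the style of the nice filters of \cite{vanmill}. Asymptotic density is used to represent measurable sets as in \cite{frankiewicz-gutek} and \cite{bn-z}. The fixed point equation is modelled on the description of the clopen sets in the ultrafilter topologies on finite sequences (see \cite{dgs}).

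Section 2 collects the tools concerning Boolean algebras, trees and measures. Theorem \ref{main} is proved in Section 3 and Theorem \ref{main-ch} in Section 4. Section 5 contains two remarks and two questions.

\section{Preliminaries}

\subsection{Notation}
We write $S\subseteq^* S'$ if $S\setminus S'$ is finite, and $[S]$ for the class of a set $S$ in a quotient algebra. By $\Omega$ we denote the countable set of all finite sequences of elements of $\N$. The length of a finite or transfinite sequence $\sigma$ is $|\sigma|$. For $X\subseteq\Omega$ and $\sigma\in\Omega$ we put
$$X_\sigma=\{n\in\N:\sigma^\frown n\in X\}.$$
A measure on a Boolean algebra is a finitely additive function with values in $[0,\infty)$. Measures on an algebra correspond to Radon measures on its Stone space. A measure on the clopen subsets of a Cantor cube extends uniquely to a countably additive measure on the Baire sets. Baire sets and Baire functions depend on countably many coordinates. Our general references are \cite{koppelberg} and \cite{kunen}.

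\subsection{Boolean algebras and retracts}
We use two results of Sikorski.

\begin{lemma}[{\cite[\S 5]{koppelberg}}]\label{sikorski}
Let $\B$ be a subalgebra of $\C$ and let $\pi\colon\B\to\D$ be a homomorphism.
\begin{enumerate}
\item If $\D$ is complete, then $\pi$ extends to a homomorphism defined on $\C$.
\item Let $x\in\C$ and $d\in\D$. Suppose that for all $b\in\B$, if $b\leq x$ then $\pi(b)\leq d$, and if $b\wedge x=0$ then $\pi(b)\wedge d=0$. Then $\pi$ extends to a homomorphism on the algebra generated by $\B\cup\{x\}$ which sends $x$ to $d$.
\end{enumerate}
\end{lemma}

A \textbf{section} of a homomorphism $\pi\colon\C\to\D$ is a homomorphism $e\colon\D\to\C$ such that $\pi\circ e$ is the identity. Stone duality gives the following.

\begin{lemma}\label{duality}
Let $\pi\colon\wp(\N)\to\D$ be a surjective homomorphism which vanishes on finite sets, and let $\bar\pi\colon\wp(\N)/\Fin\to\D$ be the induced homomorphism. Then
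$$K=\{\pi^{-1}[y]: y\text{ is an ultrafilter on }\D\}$$
is a closed subset of $\N^*$ homeomorphic to the Stone space of $\D$. It is separable if and only if $\D$ is $\sigma$-centered. It is a retract of $\N^*$ if and only if $\bar\pi$ has a section, and a retract of $\beta\N$ if and only if $\pi$ has a section.
\end{lemma}

The next lemma is our source of complete algebras.

\begin{lemma}\label{fixed}
Suppose that $\eta\colon\C\to\D$ and $\rho\colon\D\to\C$ are homomorphisms of Boolean algebras and that $\D$ is complete. Then the subalgebra
$$\A=\{a\in\C:\rho(\eta(a))=a\}$$
of $\C$ is a complete Boolean algebra, and $\eta$ is injective on $\A$.
\end{lemma}

\begin{proof}
Let $\A'=\{d\in\D:\eta(\rho(d))=d\}$. Then $\eta$ maps $\A$ into $\A'$, $\rho$ maps $\A'$ into $\A$, and these restrictions are mutually inverse isomorphisms. By Tarski's theorem \cite{tarski}, the fixed points of an order-preserving self-map of a complete lattice form a complete lattice in the induced order. Applied to $\eta\circ\rho$, this shows that $\A'$ is complete.
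\end{proof}

\subsection{Aronszajn trees}
Fix an Aronszajn tree $\T\subseteq 2^{<\omega_1}$ which is closed under initial segments and in which every node has extensions on all higher levels. Such trees exist in {\sf ZFC} (see \cite[II.5]{kunen}). The $\alpha$-th level of $\T$ is $\T_\alpha=\T\cap2^\alpha$.

\begin{lemma}\label{coherent}
There are $t^\alpha_\sigma\in\T_\alpha$, for $\alpha<\omega_1$ and $\sigma\in\Omega$, such that whenever $\alpha<\beta$ we have $t^\alpha_\sigma\subseteq t^\beta_\sigma$ for all but finitely many $\sigma$.
\end{lemma}

\begin{proof}
We use recursion on $\alpha$. At a successor stage extend each node arbitrarily. At a limit stage $\alpha$ take an increasing sequence $(\alpha_i)_{i\in\N}$ cofinal in $\alpha$. There are finite sets $\varnothing=\Omega_0\subseteq\Omega_1\subseteq\dots$ with union $\Omega$ such that $t^{\alpha_0}_\sigma\subseteq\dots\subseteq t^{\alpha_i}_\sigma$ for all $\sigma\notin\Omega_i$. For $\sigma\in\Omega_{i+1}\setminus\Omega_i$ let $t^\alpha_\sigma\in\T_\alpha$ extend $t^{\alpha_i}_\sigma$. Then $t^{\alpha_i}_\sigma\subseteq t^\alpha_\sigma$ for all $i$ and all $\sigma\notin\Omega_i$, which suffices.
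\end{proof}

\begin{lemma}\label{atoms}
If $\nu$ is a finite Baire measure on $2^{\omega_1}$, then for all sufficiently large $\delta<\omega_1$ and all $t\in\T_\delta$ we have $\nu(\{x:x\rest\delta=t\})=0$.
\end{lemma}

\begin{proof}
For $m\geq1$ the nodes $t\in\T$ with $\nu(\{x:t\subseteq x\})\geq1/m$ form a subtree with finite levels which is closed under initial segments. If all its levels were nonempty, it would have a cofinal branch, since an inverse limit of nonempty finite sets is nonempty. So each of these countably many subtrees has countable height.
\end{proof}

\subsection{The measure algebra and asymptotic density}
Consider the Cantor cube
$$\Delta=2^{\omega_1}\times(2^{\omega_1})^{\omega_1},$$
whose points we write as $(x,z)$ with $z=(z_\delta)_{\delta<\omega_1}$. The usual product measure on $\Delta$, as well as on $2^{\omega_1}$, is denoted by $\lambda$. Let $\M$ be the measure algebra of $(\Delta,\lambda)$. For $\alpha<\omega_1$ let $\M_\alpha$ consist of the classes of the Baire sets which depend only on $x\rest\alpha$ and $(z_\delta)_{\delta<\alpha}$. The algebra $\M$ is complete, and each of its countable subsets is included in some $\M_\alpha$.

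\begin{lemma}\label{density}
There are a homomorphism $U\mapsto\widehat U$ from the clopen subsets of $\Delta$ into $\wp(\N)$ and a homomorphism $h\colon\wp(\N)\to\M$ such that
\begin{enumerate}
\item $h$ vanishes on finite sets,
\item for every decreasing sequence $(W_i)_{i\in\N}$ of clopen subsets of $\Delta$ there is $S\subseteq\N$ such that $h(S)=[\bigcap_iW_i]$ and $S\subseteq^*\widehat W_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=2^I$, where $|I|=\omega_1$. Take reals $(\theta_\xi)_{\xi\in I}$ which together with $1$ are linearly independent over the rationals. Define $e_n\in\Delta$ by letting $e_n(\xi)=1$ if and only if the fractional part of $n\theta_\xi$ is at least $1/2$. Put $\widehat U=\{n:e_n\in U\}$. By Weyl's equidistribution theorem \cite{weyl}, the set $\widehat U$ has asymptotic density $\lambda(U)$ for every clopen $U$.

Let $\bar d$ denote the upper asymptotic density. Let $\mathcal J$ be the set of all pairs $(S,b)\in\wp(\N)\times\M$ such that for every $\varepsilon>0$ there is a clopen $U$ with
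$$\bar d(S\triangle\widehat U)<\varepsilon\quad\text{and}\quad\lambda(b\triangle[U])<\varepsilon.$$
Then $\mathcal J$ is a subalgebra of $\wp(\N)\times\M$. If $(S,b)\in\mathcal J$, then $S$ has density $\lambda(b)$. In particular $(\varnothing,b)\in\mathcal J$ only for $b=0$, so $\mathcal J$ is the graph of a homomorphism defined on a subalgebra of $\wp(\N)$. This homomorphism sends finite sets to $0$. Extend it to $h\colon\wp(\N)\to\M$ by Lemma \ref{sikorski}.

To prove (2), put $W=\bigcap_iW_i$. Choose $0<n_0<n_1<\dots$ such that
$$|\widehat W_i\cap[0,m)|\geq(\lambda(W)-2^{-i})m\quad\text{for all }m\geq n_i,$$
and let $S=\bigcup_i\big(\widehat W_i\cap[0,n_{i+1})\big)$. Then $S\setminus\widehat W_i\subseteq[0,n_i)$. If $n_i\leq m<n_{i+1}$, then $S$ includes $\widehat W_i\cap[0,m)$, so the lower density of $S$ is at least $\lambda(W)$. Therefore $\bar d(S\triangle\widehat W_i)\leq\lambda(W_i)-\lambda(W)$, which tends to $0$. Hence $(S,[W])\in\mathcal J$.
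\end{proof}

We fix these two homomorphisms for the next section.

\section{A nonseparable extremally disconnected retract in {\sf ZFC}}

For every infinite $\delta<\omega_1$ fix an enumeration of $\delta$ in type $\omega$. For $s\in\T_\delta$ and $k\in\N$ let $V^s_k$ be the set of all $(x,z)\in\Delta$ such that $x$ agrees with $s$ on the first $k$ ordinals of this enumeration, and let $D^s_k=V^s_k\setminus V^s_{k+1}$. The clopen sets $D^s_k$, $k\in\N$, partition the complement of the $\lambda$-null set $\{(x,z):x\rest\delta=s\}$.

\begin{definition}\label{s-set}
Let $\omega\leq\delta<\omega_1$ and $s\in\T_\delta$. An \textbf{$s$-set} is a set of the form
$$Z=\{(x,z):z_\delta\rest F\equiv0\}\setminus\bigcup_{k\in\N}\{(x,z)\in D^s_k:z_\delta\in O_k\},$$
where $F\subseteq\omega_1$ is finite and $O_k\subseteq2^{\omega_1}$ are open $F_\sigma$ sets with $\lim_k\lambda(O_k)=0$.
\end{definition}

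Every $s$-set is the intersection of a decreasing sequence of clopen sets. The intersection of two $s$-sets is an $s$-set.

\begin{lemma}\label{ultrafilters}
There are ultrafilters $u_t$ on $\M_{|t|}$, for $t\in\T$, such that
\begin{enumerate}
\item $u_s\subseteq u_t$ whenever $s\subseteq t$,
\item $[\{(x,z):x(\xi)=t(\xi)\}]\in u_t$ for every $\xi<|t|$,
\item $[Z]\in u_t$ whenever $\omega\leq\delta<|t|$ and $Z$ is a $(t\rest\delta)$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $|t|$, starting with the only ultrafilter on $\M_0=\{0,1\}$. If $|t|$ is a limit ordinal, let $u_t$ be any ultrafilter on $\M_{|t|}$ which includes all $u_s$ for $s\subsetneq t$.

Suppose that $|t|=\delta+1$. Put $s=t\rest\delta$ and $E=\{(x,z):x(\delta)=t(\delta)\}$. The set $E$ is stochastically independent of $\M_\delta$, which settles the case of finite $\delta$. For infinite $\delta$ it is enough to show that $b\wedge[E]\wedge[Z]\neq0$ for every $b\in u_s$ and every $s$-set $Z$.

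Let $Z$ be given by $F$ and $(O_k)_{k\in\N}$. By (2) for $s$ we have $b\wedge[V^s_k]\neq0$ for all $k$. Since $[V^s_k]=\bigvee_{l\geq k}[D^s_l]$, it follows that $b\wedge[D^s_k]\neq0$ for infinitely many $k$. Take such a $k$ with $\lambda(O_k)<2^{-|F|}$. The three elements
$$b\wedge[D^s_k],\qquad[E],\qquad[\{(x,z):z_\delta\rest F\equiv0,\ z_\delta\notin O_k\}]$$
have positive measure and depend on pairwise disjoint sets of coordinates. So their meet is nonzero, and it lies below $b\wedge[E]\wedge[Z]$.
\end{proof}

\begin{lemma}\label{small}
Let $\mathcal N$ be a countable family of measures on $\wp(\N)$ which vanish on finite sets, and let $\varepsilon>0$. Then for all sufficiently large $\alpha<\omega_1$ and every $t\in\T_\alpha$ there is $S\subseteq\N$ such that $h(S)\in u_t$ and
$$\nu(S)\leq\varepsilon\,\nu(\N)\quad\text{for all }\nu\in\mathcal N.$$
\end{lemma}

\begin{proof}
For $\nu\in\mathcal N$ let $\bar\nu$ be the Baire measure on $\Delta$ satisfying $\bar\nu(U)=\nu(\widehat U)$ for clopen $U$. By Lemma \ref{atoms} there is an infinite $\delta<\omega_1$ such that
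\begin{equation}\label{no-atoms}
\bar\nu(\{(x,z):x\rest\delta=s\})=0\quad\text{for all }s\in\T_\delta\text{ and }\nu\in\mathcal N.
\end{equation}
Consider the images of the measures $\bar\nu$ under the map $(x,z)\mapsto z_\delta$, and their Lebesgue decompositions with respect to $\lambda$. Since $\mathcal N$ is countable, one $\lambda$-null Baire set $N\subseteq2^{\omega_1}$ carries all the singular parts, and the densities of all the absolutely continuous parts depend on one countable set $Q\subseteq\omega_1$ of coordinates. Take a finite $F\subseteq\omega_1\setminus Q$ with $2^{-|F|}\leq\varepsilon$. Then
\begin{equation}\label{ac}
\bar\nu(\{(x,z):z_\delta\rest F\equiv0,\ z_\delta\notin N\})\leq\varepsilon\,\nu(\N)\quad\text{for all }\nu\in\mathcal N.
\end{equation}
Also choose open $F_\sigma$ sets $O_k\supseteq N$ with $\lambda(O_k)\leq2^{-k}$.

Now let $\alpha>\delta$ and $t\in\T_\alpha$. Put $s=t\rest\delta$, and let $Z$ be the $s$-set given by $F$ and $(O_k)_{k\in\N}$. A point of $Z$ with $x\rest\delta\neq s$ belongs to some $D^s_k$, and so it satisfies $z_\delta\notin N$. Thus $Z$ is covered by the two sets appearing in \eqref{no-atoms} and \eqref{ac}, and $\bar\nu(Z)\leq\varepsilon\,\nu(\N)$.

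Write $Z=\bigcap_iW_i$ for a decreasing sequence of clopen sets, and take $S$ from Lemma \ref{density} (2). Then $h(S)=[Z]\in u_t$ by Lemma \ref{ultrafilters} (3). Since each $\nu\in\mathcal N$ vanishes on finite sets,
$$\nu(S)\leq\inf_i\nu(\widehat W_i)=\bar\nu(Z)\leq\varepsilon\,\nu(\N).$$
\end{proof}

We can now define the algebra. With the nodes from Lemma \ref{coherent}, write $u^\alpha_\sigma$ for $u_{t^\alpha_\sigma}$. Define
$$\eta\colon\wp(\Omega)/\Fin\to\M^\Omega\qquad\text{and}\qquad\rho\colon\M^\Omega\to\wp(\Omega)/\Fin$$
by
$$\eta([X])=(h(X_\sigma))_{\sigma\in\Omega},\qquad\rho((b_\sigma)_{\sigma\in\Omega})=[\{\sigma\in\Omega:b_\sigma\in u^\alpha_\sigma\}],$$
where $\alpha<\omega_1$ is any ordinal such that all $b_\sigma$ belong to $\M_\alpha$.

The map $\eta$ is well defined because $h$ vanishes on finite sets. If $\alpha<\beta$, then $u^\beta_\sigma\cap\M_\alpha=u^\alpha_\sigma$ for all but finitely many $\sigma$, by Lemma \ref{coherent} and Lemma \ref{ultrafilters} (1). So the value of $\rho$ does not depend on $\alpha$. Both maps are homomorphisms. Put
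$$\A=\{a\in\wp(\Omega)/\Fin:\rho(\eta(a))=a\}.$$

For $\sigma\in\Omega$ and $S\subseteq\N$ let
$$c_\sigma=[\{\tau\in\Omega:\sigma\subseteq\tau\}],\qquad c_{\sigma,S}=[\{\tau\in\Omega:\sigma^\frown n\subseteq\tau\text{ for some }n\in S\}].$$
Thus $c_{\sigma,\N}=c_\sigma$ and $c_{\sigma,\{n\}}=c_{\sigma^\frown n}$.

\begin{definition}
Let $\alpha<\omega_1$ and $\tau\in\Omega$. A set $R\subseteq\Omega$ is an \textbf{$\alpha$-tree with stem $\tau$} if
\begin{enumerate}
\item $\tau\in R$ and all elements of $R$ extend $\tau$,
\item $\sigma\in R$ whenever $\tau\subseteq\sigma\subseteq\sigma'\in R$,
\item $h(R_\sigma)\in u^\alpha_\sigma$ for every $\sigma\in R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{members}
All the elements $c_{\sigma,S}$ belong to $\A$. If $R$ is an $\alpha$-tree, then $[R]$ is a nonzero element of $\A$.
\end{lemma}

\begin{proof}
Let $X$ be the set in the definition of $c_{\sigma,S}$. Then $X_\tau=\N$ for $\tau\in X$, and $X_\tau=\varnothing$ for $\tau\notin X\cup\{\sigma\}$. Hence $\rho(\eta([X]))=[X]$.

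Let $R$ be an $\alpha$-tree. If $\sigma\notin R$, then $R_\sigma$ has at most one element, so $h(R_\sigma)=0$. Together with (3) this shows that all $h(R_\sigma)$ belong to $\M_\alpha$ and that $R=\{\sigma:h(R_\sigma)\in u^\alpha_\sigma\}$. So $[R]\in\A$. The stem has infinitely many successors in $R$, so $[R]\neq0$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $(\mu_j)_{j\in\N}$ are probability measures on $\A$, that $a\in\A$ is nonzero and that $\varepsilon>0$. Then there is a nonzero $r\leq a$ in $\A$ such that $\mu_j(r)\leq2\varepsilon$ for all $j\in\N$.
\end{proposition}

\begin{proof}
For $j\in\N$, $\sigma\in\Omega$ and $S\subseteq\N$ define $\nu_{j,\sigma}(S)$ by the equation
\begin{equation}\label{decomposition}
\mu_j(c_{\sigma,S})=\nu_{j,\sigma}(S)+\sum_{n\in S}\mu_j(c_{\sigma^\frown n}).
\end{equation}
The elements $c_{\sigma^\frown n}$, $n\in S$, are pairwise disjoint and lie below $c_{\sigma,S}$. So $\nu_{j,\sigma}$ is nonnegative, and it is a measure on $\wp(\N)$ which vanishes on finite sets.

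Let $a=[X]$. Fix $\alpha<\omega_1$ so large that all $h(X_\sigma)$ belong to $\M_\alpha$ and that the conclusion of Lemma \ref{small} holds at $\alpha$ for $\varepsilon$ and the family of all $\nu_{j,\sigma}$. Since $a\in\A$, the set $\{\sigma:h(X_\sigma)\in u^\alpha_\sigma\}$ differs from $X$ by a finite set. Replacing $X$ by this set changes none of the elements $h(X_\sigma)$. So we may assume that
$$h(X_\sigma)\in u^\alpha_\sigma\quad\text{for every }\sigma\in X.$$

Fix $\tau\in X$. For every $\sigma\in X$ extending $\tau$ choose $S(\sigma)\subseteq X_\sigma$ such that
\begin{enumerate}
\item[(a)] $h(S(\sigma))\in u^\alpha_\sigma$,
\item[(b)] $\nu_{j,\sigma}(S(\sigma))\leq\varepsilon\,\nu_{j,\sigma}(\N)$ for all $j\in\N$,
\item[(c)] $\sum_{n\in S(\sigma)}\mu_j(c_{\sigma^\frown n})\leq\varepsilon\,\mu_j(c_\sigma)$ for $j=|\sigma|-|\tau|$.
\end{enumerate}
To obtain (a) and (b), intersect $X_\sigma$ with the set given by Lemma \ref{small} for $t=t^\alpha_\sigma$. Then (c) is obtained by removing finitely many elements, which does not affect (a) or (b).

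Let $R$ be the smallest set which contains $\tau$ and which contains $\sigma^\frown n$ whenever $\sigma\in R$ and $n\in S(\sigma)$. It is an $\alpha$-tree included in $X$. By Lemma \ref{members}, $r=[R]$ is a nonzero element of $\A$ below $a$.

Fix $j\in\N$. For $\sigma\in R$ and a finite $G\subseteq S(\sigma)$ we have
$$r\wedge c_\sigma\leq c_{\sigma,S(\sigma)\setminus G}\vee\bigvee_{n\in G}(r\wedge c_{\sigma^\frown n}).$$
Apply $\mu_j$, use \eqref{decomposition} for the first term, and let $G$ increase to $S(\sigma)$. This gives
\begin{equation}\label{recursion}
\mu_j(r\wedge c_\sigma)\leq\nu_{j,\sigma}(S(\sigma))+\sum_{n\in S(\sigma)}\mu_j(r\wedge c_{\sigma^\frown n}).
\end{equation}
We show by downward induction on $|\sigma|$ that
\begin{equation}\label{estimate}
\mu_j(r\wedge c_\sigma)\leq2\varepsilon\,\mu_j(c_\sigma)\quad\text{for all }\sigma\in R\text{ with }|\sigma|\leq|\tau|+j.
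\end{equation}
If $|\sigma|=|\tau|+j$, this follows from \eqref{recursion}, (b) and (c), because $\nu_{j,\sigma}(\N)\leq\mu_j(c_\sigma)$. If $\sigma$ is shorter, then \eqref{recursion}, (b), the inductive hypothesis and \eqref{decomposition} yield
$$\mu_j(r\wedge c_\sigma)\leq\varepsilon\,\nu_{j,\sigma}(\N)+2\varepsilon\sum_{n\in\N}\mu_j(c_{\sigma^\frown n})\leq2\varepsilon\,\mu_j(c_\sigma).$$
Since $r\leq c_\tau$, the case $\sigma=\tau$ of \eqref{estimate} gives $\mu_j(r)\leq2\varepsilon$.
\end{proof}

\begin{theorem}\label{algebra}
The algebra $\A$ is complete, embeds into $\wp(\N)/\Fin$ and carries a strictly positive measure. For every countable family of ultrafilters on $\A$ and every nonzero $a\in\A$ there is a nonzero $r\leq a$ in $\A$ which belongs to none of them. In particular, $\A$ is not $\sigma$-centered.
\end{theorem}

\begin{proof}
The set $\Omega$ is countably infinite, so $\A$ embeds into $\wp(\N)/\Fin$. The algebra $\M^\Omega$ is complete. By Lemma \ref{fixed}, $\A$ is complete and embeds into $\M^\Omega$. If $(w_\sigma)_{\sigma\in\Omega}$ is a summable family of positive reals, then $(b_\sigma)_\sigma\mapsto\sum_\sigma w_\sigma\lambda(b_\sigma)$ is a strictly positive measure on $\M^\Omega$, and it induces one on $\A$. For the remaining assertion apply Proposition \ref{key}, with $\varepsilon=1/4$, to the two-valued measures given by the ultrafilters.
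\end{proof}

\begin{corollary}\label{space}
The Stone space of $\A$ is homeomorphic to a retract $K$ of $\N^*$. The space $K$ is extremally disconnected, it carries a strictly positive Radon measure, and all its countable subsets are nowhere dense.
\end{corollary}

\begin{proof}
Regard $\A$ as a subalgebra of $\wp(\N)/\Fin$. By Lemma \ref{sikorski} the identity on $\A$ extends to a homomorphism from $\wp(\N)/\Fin$ onto $\A$, and the inclusion is a section of it. Now use Lemma \ref{duality} and Theorem \ref{algebra}.
\end{proof}

\begin{corollary}\label{banach}
The Banach space $C(K)$ is $1$-injective and isometric to a $1$-complemented subspace of $\ell_\infty/c_0$. It does not embed isomorphically into $\ell_\infty$, and it contains no isomorphic copy of $\ell_\infty/c_0$.
\end{corollary}

\begin{proof}
The first sentence holds because $K$ is an extremally disconnected retract of $\N^*$ and $\ell_\infty/c_0$ is isometric to $C(\N^*)$.

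An isomorphic embedding of $C(K)$ into $\ell_\infty$ would give $\gamma>0$ and norm one functionals $m_j\in C(K)^*$ such that $\sup_j|m_j(f)|\geq\gamma\|f\|$ for all $f\in C(K)$. The variations $|m_j|$ would then be probability measures with $\sup_j|m_j|(U)\geq\gamma$ for every nonempty clopen $U\subseteq K$. This contradicts Proposition \ref{key}.

Finally, $\ell_\infty/c_0$ contains $c_0(\omega_1)$, while by a theorem of Rosenthal \cite{rosenthal} a space $C(K)$ with $K$ c.c.c.\ does not.
\end{proof}

\section{A separable retract under {\sf CH}}

Let $\HH$ be the completion of Hechler forcing. Its conditions are the pairs $(s,f)\in\Omega\times\N^\N$, and $(s',f')\leq(s,f)$ means that $s'\supseteq s$, that $f'\geq f$ everywhere, and that $s'(k)\geq f(k)$ whenever $|s|\leq k<|s'|$. The algebra $\HH$ is complete, $\sigma$-centered and of cardinality $2^\omega$.

Let $p_{k,m}\in\HH$ be the join of all conditions $(s,f)$ with $|s|>k$ and $s(k)=m$. For $f\in\N^\N$ let $q_f\in\HH$ be given by the condition $(\varnothing,f+1)$. For all $k$ and $f$ we have
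\begin{equation}\label{hechler}
\bigvee_{m\in\N}p_{k,m}=1,\qquad q_f\neq0,\qquad q_f\wedge p_{k,f(k)}=0.
\end{equation}

\begin{lemma}\label{recursion-ch}
Assume {\sf CH}. There is a surjective homomorphism $\pi\colon\wp(\N)\to\HH$, vanishing on finite sets, such that
\begin{enumerate}
\item for every sequence $(N_k)_{k\in\N}$ in $\ker\pi$ there is $N\in\ker\pi$ with $N_k\subseteq^*N$ for all $k$,
\item whenever $\pi(G_{k,m})=p_{k,m}$ for all $k,m\in\N$, there is $f\in\N^\N$ such that $\pi(\bigcup_kG_{k,f(k)})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\HH$ as $(d_\alpha)_{\alpha<\omega_1}$, and all double sequences of subsets of $\N$ as $(G^\alpha_{k,m})_{k,m\in\N}$ for $\alpha<\omega_1$. We obtain $\pi$ as the union of an increasing $\omega_1$-chain of homomorphisms defined on countable subalgebras of $\wp(\N)$. We begin with the algebra of finite and cofinite sets, sending the finite sets to $0$, and we take unions at limits. At stage $\alpha$ we extend the current homomorphism, also denoted by $\pi$, three times. Call a set positive if it belongs to the current domain and has a nonzero image. There are only countably many positive sets, and they are infinite.

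First, use Lemma \ref{sikorski} (1) to add all the sets $G^\alpha_{k,m}$ to the domain.

Second, choose $Y\subseteq\N$ such that every positive set meets both $Y$ and $\N\setminus Y$. By Lemma \ref{sikorski} (2) we may put $\pi(Y)=d_\alpha$.

Third, enumerate the positive sets as $(P_k)_{k\in\N}$ and the current kernel as $(L_k)_{k\in\N}$. If $\pi(G^\alpha_{k,m})=p_{k,m}$ for all $k$ and $m$, then by \eqref{hechler} there is $f\in\N^\N$ such that each set $P'_k=P_k\cap G^\alpha_{k,f(k)}$ is positive. Otherwise put $P'_k=P_k$. In both cases pick
$$n_k\in P'_k\setminus(L_0\cup\dots\cup L_k)$$
and let $F_\alpha=\{n_k:k\in\N\}$. This set meets every positive set, so by Lemma \ref{sikorski} (2) we may put $\pi(F_\alpha)=1$.

The resulting homomorphism is defined on $\wp(\N)$ and is onto $\HH$. Countably many elements of its kernel all belong to the domain by some stage $\alpha$. Each of them has finite intersection with $F_\alpha$, so $N=\N\setminus F_\alpha$ witnesses (1). If the $\alpha$-th double sequence satisfies the hypothesis of (2), then $F_\alpha\subseteq\bigcup_kG^\alpha_{k,f(k)}$ for the function $f$ chosen at stage $\alpha$. This proves (2).
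\end{proof}

\begin{theorem}\label{ch}
Assume {\sf CH}. There is a surjective homomorphism $\pi\colon\wp(\N)\to\HH$, vanishing on finite sets, which has no section, although the induced homomorphism $\bar\pi\colon\wp(\N)/\Fin\to\HH$ has one.
\end{theorem}

\begin{proof}
Take $\pi$ from Lemma \ref{recursion-ch}. Suppose that $g$ is a section of $\pi$, and apply Lemma \ref{recursion-ch} (2) to the sets $G_{k,m}=g(p_{k,m})$ to obtain $f$. By \eqref{hechler} the set $g(q_f)$ is disjoint from each $G_{k,f(k)}$, and so from their union. Hence $q_f=\pi(g(q_f))=0$, a contradiction.

A section of $\bar\pi$ is obtained by the standard argument for retracting $\N^*$ onto a $P$-set under {\sf CH}. Since $|\HH|=\omega_1$, it is enough to extend a partial section $e\colon\B\to\wp(\N)/\Fin$, defined on a countable subalgebra $\B\subseteq\HH$, to one more element $d\in\HH$. Let
$$\B_1=\{b\in\B:b\leq d\},\qquad\B_0=\{b\in\B:b\wedge d=0\},$$
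and choose $y$ with $\bar\pi(y)=d$. The elements $e(b)-y$ for $b\in\B_1$ and $e(b)\wedge y$ for $b\in\B_0$ belong to $\ker\bar\pi$. By Lemma \ref{recursion-ch} (1) they have an upper bound $v\in\ker\bar\pi$. Two countable orthogonal families in $\wp(\N)/\Fin$ can be separated, so there is $w$ above all elements of $e[\B_1]$ and disjoint from all elements of $e[\B_0]$. Put
$$x=(y-v)\vee(w\wedge v).$$
Then $x$ is above all elements of $e[\B_1]$ and disjoint from all elements of $e[\B_0]$. By Lemma \ref{sikorski} (2) we may put $e(d)=x$. As $\bar\pi(x)=d$, the extension is again a partial section.
\end{proof}

\section{Concluding remarks and questions}

We first explain the connection with the Strong Extension Principle. Suppose that $L$ is an extremally disconnected retract of $\N^*$ and that the retraction extends to a continuous $g\colon\beta\N\to\beta\N$. All accumulation points of $g[\N]$ lie in $L$. So $D=g[\N]\setminus L$ is discrete, and $\overline D\setminus D$ is a subset of $L$ which is empty or homeomorphic to $\N^*$. The set $L\setminus\overline{g[\N]\cap L}$ is an extremally disconnected open subspace of $\overline D\setminus D$, and so it is empty. Thus $L$ is separable. In particular, no retraction of $\N^*$ onto the space $K$ of Theorem \ref{main} extends to a continuous self-map of $\beta\N$.

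Next, the algebra $\A$ embeds into the measure algebra $\M^\Omega$, and yet under {\sf OCA} it cannot contain a copy of the Lebesgue measure algebra, by \cite{dow-hart}. So the boundary between the complete algebras which embed into $\wp(\N)/\Fin$ and those which do not remains to be found.

\begin{question}
Assume the Proper Forcing Axiom. Which complete Boolean algebras embed into $\wp(\N)/\Fin$?
\end{question}

Finally, the retract of Theorem \ref{main-ch} is a c.c.c.\ $P$-set in $\N^*$, and consistently there are no such sets (see the comments on Question 17 of \cite{hart-vanmill}). A separable example in {\sf ZFC} would therefore need a different construction.

\begin{question}
Is there, in {\sf ZFC}, a separable retract of $\N^*$ which is not a retract of $\beta\N$?
\end{question}

\end{document}
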